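\documentclass[12pt]{article}
\usepackage{amsmath}
\title{{\bf Lower bounds on the scalar dark matter-Higgs coupling and on the nucleon cross section for an arbitrary singlet symmetry breaking sector}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask how small the coupling $\lambda_D$ of thermal scalar dark matter to the Higgs doublet can be when the doublet mixes with an unparticle, or with any number of singlet scalars. A sum rule bounds the annihilation rate, resonances included, by the amplitude for scattering on nucleons. For dark matter masses of $10$--$500$ GeV in kinetic equilibrium it gives $\sigma_{SI}>4\times10^{-50}\,{\rm cm}^2$, and $\sigma_{SI}>1.5\times10^{-49}\,{\rm cm}^2$ away from the Higgs resonance, whatever the scalar spectrum. We find the optimal spectrum and show that symmetry breaking driven by an unparticle can realize it to $0.5\%$. We also derive weaker bounds that do not assume kinetic equilibrium. At leading order one of them excludes masses from about $300$ to $500$ GeV for every such sector, even with a scalar tuned to resonance.
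\end{abstract}

A stable real singlet $\phi_D$, the darkon, is the simplest candidate for thermal dark matter \cite{Darkon}. It communicates with the standard model (SM) through
\begin{equation}
L\supset-\lambda_D\,\phi_D^2\,\Phi_1^\dagger\Phi_1 , \label{L}
\end{equation}
where $\Phi_1$ is the Higgs doublet. At each darkon mass $m_D$ the relic density fixes $\lambda_D$, and with it the spin independent cross section $\sigma_{SI}$. In the minimal model the LZ limit \cite{LZ} leaves only a window near $m_D=m_h/2$ and masses above $20$ TeV \cite{EH}. The window has been computed numerically, both in kinetic equilibrium \cite{Cline} and with the full phase space Boltzmann equation \cite{Binder,Arcadi}.

These conclusions depend on how the electroweak symmetry is broken. Iltan \cite{Iltan} considered breaking driven by an unparticle \cite{Georgi,Lee}, in a model with three mixed scalars of masses $m_i$. Using the annihilation rate at rest, he plotted $\lambda_D$ for selected values of the scaling dimension $d_u$ and of a coupling ratio $s_0$, and found dips at $m_D=m_i/2$. Scans of related models with two mediators also find small $\sigma_{SI}$ at the new resonance \cite{CG}. Such studies treat one model at a time and leave open how deep the dips can be.

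In this work we answer that question for all singlet sectors at once. The tool is the spectral representation of the Higgs propagator, which is familiar from collider physics \cite{EG,Englert}. Sum rules have also been used to bound dark matter scattering in media \cite{Media}. To our knowledge they have not been used to bound freeze-out in terms of direct detection.

We allow any number of SM singlet scalars with any potential. As in \cite{Iltan}, they reach the darkon, the fermions and the SM gauge bosons only through $\Phi_1=(0,\,v_0+h)^T/\sqrt2$. We take $10\le m_D\le500$ GeV and work at lowest order in $\lambda_D$. Widths are kept, while other electroweak corrections and thermal masses are neglected. The full propagator of $h$ has the K\"all\'en--Lehmann form\footnote{The $W$ and $Z$ loops need a cutoff. At $1$ TeV they add about $1\%$ to $\chi$, which is the size of the neglected electroweak corrections.}
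\begin{equation}
D(s)=\int\frac{\rho(s')\,ds'}{s'-s-i0},\qquad \rho\ge0,\qquad
\chi\equiv D(0)=\int\frac{\rho(s)}{s}\,ds . \label{KL}
\end{equation}
For narrow states $\rho=\sum_iZ_i\,\delta(s-m_i^2)$, where $Z_i$ is the doublet fraction of the $i$th scalar and $\sum_iZ_i=1$. A continuum is allowed as well. The observed Higgs boson is the part of $\rho$ within $0.2$ GeV of $m_h$, and we call its weight $Z_h$. We write
\begin{equation}
\chi=\frac{Z_h}{m_h^2}\,(1+t),\qquad t\ge0 , \label{t}
\end{equation}
so that $t$ measures the contribution of the rest of the spectrum.

The $\phi_D\phi_Dh$ vertex is $2\lambda_Dv_0$. The optical theorem then gives the total $s$-channel annihilation rate, and $t$-channel exchange gives the nucleon cross section:\footnote{If a scalar is as light as the momentum transfer $Q$, then $\chi$ in $\sigma_{SI}$ becomes $\int ds\,\rho/(s+Q^2)$. The bounds on $\sigma_{SI}$ persist, since their proofs need only the weight at $s\ge\min(4m_D^2,m_h^2)\gg Q^2$.}
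\begin{equation}
\sigma v_r=\frac{2\pi\lambda_D^2v_0^2}{E_1E_2}\,\rho(s),\qquad
\sigma_{SI}=\frac{\lambda_D^2f_N^2m_N^4}{\pi(m_D+m_N)^2}\,\chi^2 . \label{xs}
\end{equation}
Here $E_{1,2}$ are the darkon energies, $v_r$ is their M{\o}ller velocity, and $f_Nm_N/v_0$ is the coupling of $h$ to a nucleon. The first formula includes all interference terms and all decays into hidden states. The contact vertex $\phi_D^2h^2$ is added in the Appendix. In the center of mass frame, eqs.~(\ref{KL}) and (\ref{xs}) imply
\begin{equation}
\int_{4m_D^2}^\infty ds\;\sigma v_r\le8\pi\lambda_D^2v_0^2\,\chi . \label{sum}
\end{equation}
Thus a resonance cannot enhance annihilation without adding to the scattering amplitude.

For the cosmology we assume standard expansion with conserved entropy. The darkon has at least its equilibrium abundance at $x\equiv m_D/T=x_0=15$, and afterwards its number changes only by pair annihilation and creation. For any momentum distribution, $\Omega h^2=0.120$ \cite{Planck} then requires
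\begin{equation}
J\equiv\int_{x_0}^\infty\frac{dx}{x^2}\,\langle\sigma v_r\rangle\;\ge\;J_0\simeq7.1\times10^{-11}\,{\rm GeV}^{-2}\times\frac{10}{\bar g^{1/2}} . \label{J}
\end{equation}
Here $\bar g^{1/2}$ is an upper limit on the usual plasma factor $g_*^{1/2}$ \cite{GG}. We use $\bar g^{1/2}=10$, appropriate to the SM below about $30$ GeV. The natural unit for our results is
\begin{equation}
\sigma_0=\frac{f_N^2m_N^4J_0}{4\pi^2v_0^2m_h^2}\left(\frac{m_D}{m_D+m_N}\right)^2
\simeq5.4\times10^{-50}\,{\rm cm}^2\left(\frac{m_D}{m_D+m_N}\right)^2 , \label{s0}
\end{equation}
with $f_N=0.308$ \cite{fN}, $m_N=0.939$ GeV, $v_0=246.2$ GeV and $m_h=125.2$ GeV.

We can now state the bounds. They are derived in the Appendix, as is eq.~(\ref{J}). For $s>4m_D^2$ define
\begin{equation}
\epsilon=\frac{\sqrt s}{m_D}-2,\qquad
\eta(s)=\frac{s}{4m_D^2}\,{\rm erfc}\sqrt{x_0\epsilon}\;\le1,\qquad
w=\int_{4m_D^2}^\infty ds\,\rho\;{\rm erfc}\sqrt{x_0\epsilon}\;\le1 ,
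\end{equation}
and set $\eta(s)=0$ below threshold. Let $\eta$ be the largest value of $\eta(s)$ on the Higgs peak. It is below $0.01$ unless $55<m_D<63$ GeV. {\em In kinetic equilibrium every scalar sector obeys}
\begin{equation}
|\lambda_D|\ge\frac{m_D^2}{v_0}\sqrt{\frac{J_0}{\pi w}}\simeq\frac{7.6\times10^{-5}}{\sqrt w}\left(\frac{2m_D}{m_h}\right)^2 \label{lam}
\end{equation}
{\em and}
\begin{equation}
\sigma_{SI}\ge\sigma_0Z_h\,\frac{(1+t)^2}{\eta+t}\ge\sigma_0Z_hF(\eta),\qquad
F(\eta)=\begin{cases}4(1-\eta),&\eta\le1/2,\\ 1/\eta,&\eta\ge1/2.\end{cases} \label{floor}
\end{equation}
The last bound involves neither the number nor the masses of the new scalars.

When the Higgs peak is out of thermal reach, $\eta\to0$, we can also use the fact that only the weight $1-Z_h$ is available to new states. This gives
\begin{equation}
\sigma_{SI}\ge\sigma_0\,\frac{(Z_hy+w_*)^2}{y\,w_*},\qquad
y=\frac{4m_D^2}{m_h^2},\qquad w_*=\min(Z_hy,\;1-Z_h). \label{opt}
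\end{equation}
For narrow states and constant $g_*$ this is the exact infimum at given $m_D$ and $Z_h$. It is approached by one scalar of weight $w_*$ just above $2m_D$.

Kinetic equilibrium can fail near a resonance \cite{Binder}, so we relax it in three steps.

First, let the darkons be Maxwellian with their own temperature $T_D$, and allow any history with $x_0\le m_D/T_D\le x^2/x_d$ for some constant $x_d$. Suppose that $m_D$ lies outside $55$--$63$ GeV, that the new scalars are narrow, and that none has $0<\epsilon<\epsilon_0$. Then
\begin{equation}
\sigma_{SI}\ge3.8\,\sigma_0Z_h\,\min\left(1,\;2\sqrt{x_d\epsilon_0}\right). \label{maxw}
\end{equation}

Second, allow any spectrum and any isotropic distribution whose momenta satisfy $\langle1/p\rangle\le1/(qT)$ for $x\ge x_0$, with $q$ a constant. Let $\Gamma_0$ be the width of a SM Higgs boson of mass $2m_D$. Then
\begin{equation}
\lambda_D^2\ge\frac{qJ_0m_D^2}{v_0^2}\sqrt{\frac{m_D\Gamma_0}{8\pi\chi}},\qquad
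\sigma_{SI}\ge q\,\sigma_0Z_h^{3/2}\,\frac{\sqrt{2\pi m_D\Gamma_0}}{m_h}. \label{iso}
\end{equation}

Third, with no condition on the shape of the distribution, and with the contact vertex included,
\begin{equation}
|\lambda_D|\ge\frac{m_D\sqrt{x_0J_0}}{v_0/\sqrt{m_D\Gamma_0}+1/\sqrt{16\pi}} . \label{any}
\end{equation}

\section*{Discussion}

The numbers in this section are direct evaluations of the formulas above. We take $Z_h\ge0.9$, as indicated by the measured Higgs signal strengths \cite{LHC}. We do not impose searches for extra scalars or indirect detection limits, which can only remove spectra from consideration.

Since $F\ge1$, eq.~(\ref{floor}) gives $\sigma_{SI}>4\times10^{-50}\,{\rm cm}^2$ over our whole mass range, and $\sigma_{SI}>1.5\times10^{-49}\,{\rm cm}^2$ outside $55$--$63$ GeV. Both numbers allow for the contact vertex. The minimum arises from two competing effects: a weakly mixed resonance needs a large $\lambda_D$, while a strongly mixed one has a large $\chi$. Away from the Higgs resonance the best compromise is $t=1$, where the new scalars and the Higgs boson contribute equally to nuclear scattering.

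Eq.~(\ref{opt}) raises the bound to about $3\times10^{-49}\,{\rm cm}^2$ at $m_D=40$ GeV and $8\times10^{-49}\,{\rm cm}^2$ at $80$ GeV. The first value is only a factor of eight below the LZ limit at that mass, $2.2\times10^{-48}\,{\rm cm}^2$. As a check, Ref.~\cite{EH} finds numerically that LZ must improve by a factor of about $25$ to cover the Higgs window of the minimal model. That corresponds to roughly $10^{-49}\,{\rm cm}^2$, about twice $\sigma_0$. In kinetic equilibrium, therefore, no singlet sector lowers the smallest cross section of the minimal model by much more than a factor of two.

We now return to the model of \cite{Iltan}, with its state $h_I$ identified as the observed boson. Its mass matrix gives, exactly,
\begin{equation}
Z_h=\frac1{1+s_0},\qquad t=s_0\,\frac{4-d_u}{2(2-d_u)} , \label{model}
\end{equation}
and hence, in kinetic equilibrium,
\begin{equation}
\lambda_D^2\ge\frac{J_0\,m_D^2m_h^2\,(1+s_0)}{4\pi v_0^2\,(\eta+t)} . \label{lammodel}
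\end{equation}
This covers the whole parameter space of the model. For $s_0\le0.1$ the light state $h_{II}$ supplies more than $99.5\%$ of $t$. On the line $d_u=4(1-s_0)/(2-s_0)$, where $t=1$, and with $2m_D$ just below $m_{II}$, the model thus realizes the optimal spectrum to $0.5\%$.

The dips obtained from the rate at rest are too deep for a thermal distribution. On the Higgs pole the condition $\sigma v_r=0.8$ pb of \cite{Iltan} gives $\lambda_D\simeq6\times10^{-6}$, more than ten times below eq.~(\ref{lam}). The need for a thermal average near a pole is well known \cite{GS,GG}.

Next we consider kinetic decoupling. For a single Breit--Wigner resonance near threshold it is known to enhance annihilation \cite{Duch,Belanger}, and the scaling $\sqrt{x_d\epsilon_0}$ appears in \cite{Belanger} for instantaneous decoupling. Eq.~(\ref{maxw}) turns this scaling into a bound for any number of resonances and a whole class of temperature histories. A gas that streams freely from $x_0$ onwards has $x_d\simeq x_0$ during the relevant period. The equilibrium bound then survives almost unchanged unless a new scalar lies within about $1\%$ above $2m_D$.

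Eq.~(\ref{iso}) shows that even unlimited tuning of the masses leaves a lower bound. At $m_D=m_h/2$ it is $5\times10^{-52}\,q\,Z_h^{3/2}\,{\rm cm}^2$. Free streaming from $x_0$ gives $q\simeq\sqrt{\pi x_0/2}\simeq4.9$, or about $1.6$ if all the later heating of the photons is counted. A single resonance in a freely streaming Maxwellian gas reaches half of the upper limit on $J$ behind eq.~(\ref{iso}), so these hypotheses leave room for at most a factor of two. We stress that $x_d$ and $q$ describe the darkon distribution. We have not derived their values from the phase space equation.

Eq.~(\ref{any}) needs neither parameter. It becomes strong for a heavy darkon, because $\Gamma_0$ is then large. With the lowest order $WW$, $ZZ$ and $t\bar t$ widths and $\chi\ge0.9/m_h^2$ we find
\begin{center}
\begin{tabular}{ccccc}
$m_D$ (GeV)&$\Gamma_0$ (GeV)&least $|\lambda_D|$&least $\sigma_{SI}$ (cm$^2$)&LZ limit (cm$^2$)\\ \hline
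300&114&0.0066&$1.5\times10^{-47}$&$1.0\times10^{-47}$\\
400&270&0.015&$4.0\times10^{-47}$&$1.4\times10^{-47}$\\
500&520&0.026&$8.2\times10^{-47}$&$1.7\times10^{-47}$
\end{tabular}
\end{center}
The last column is approximate. It extends to lower masses the law $3.4\times10^{-47}\,{\rm cm}^2\,(m_D/{\rm TeV})$, which follows from eqs.~(3) and (4) of \cite{EH} above $1$ TeV. The exclusion of $400$--$500$ GeV does not rely on this extension, since our bound there exceeds even the weaker limit at $1$ TeV. At leading order, then, no singlet resonance rescues a darkon between about $300$ and $500$ GeV. We stop at $500$ GeV because $\Gamma_0$ becomes comparable to $2m_D$, and rescattering of the gauge bosons can no longer be neglected.

The assumption that the darkon couples only to $\Phi_1^\dagger\Phi_1$ is essential. With direct couplings to the singlets the scattering amplitude is not a sum of positive terms, and it can vanish \cite{GLT}. The bounds also do not apply if entropy is injected after freeze-out.

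To summarize, one positive spectral density controls both the annihilation and the scattering of the darkon. This yields closed lower bounds on $\lambda_D$ and $\sigma_{SI}$ for every singlet sector mixed with the Higgs field, with or without kinetic equilibrium. In kinetic equilibrium the smallest cross section is set by the single scale $\sigma_0$, and the unparticle model contains a nearly optimal spectrum.

\section*{Appendix}

Here we derive the results quoted above, writing $m=m_D$.

We begin with eq.~(\ref{J}). Integrate the Boltzmann equation over momenta. Elastic collisions drop out and pair creation is nonnegative, so the yield $Y$ obeys
\begin{equation}
\frac{dY}{dx}\ge-\frac{A}{x^2}\,\langle\sigma v_r\rangle\,Y^2,\qquad
A=\sqrt{\frac\pi{45}}\,M_{Pl}\,m\,\bar g^{1/2},
\end{equation}
where the average is over the actual distribution. Therefore
\begin{equation}
\frac1{Y(x)}-\frac1{Y(x_0)}\le AJ . \label{Y}
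\end{equation}
The observed density means $mY(\infty)=4.37\times10^{-10}$ GeV. Since $Y(x_0)\ge Y_{eq}(15)>2.5\times10^{-8}$, the second term of eq.~(\ref{Y}) is below $0.2\%$ of the first at $x=\infty$. With $M_{Pl}=1.22\times10^{19}$ GeV this gives eq.~(\ref{J}).

Now assume kinetic equilibrium. The thermal average is \cite{GG}
\[
\langle\sigma v_r\rangle=\frac1{8m^4TK_2^2(x)}\int_{4m^2}^\infty ds\,\sigma\,(s-4m^2)\sqrt s\,K_1(\sqrt s/T).
\]
Eq.~(\ref{xs}) is equivalent to $\sigma=4\pi\lambda_D^2v_0^2\rho/(s\beta)$ with $\beta=\sqrt{1-4m^2/s}$. Setting $a=2+\epsilon$, we get
\begin{equation}
\langle\sigma v_r\rangle=\frac{\pi\lambda_D^2v_0^2}{2m^4}\int_{4m^2}^\infty ds\,\rho(s)\,\frac{\beta\,ax\,K_1(ax)}{K_2^2(x)} . \label{avg}
\end{equation}
We use $K_1\le K_{3/2}\le K_2$ with $K_{3/2}(z)=\sqrt{\pi/2z}\,e^{-z}(1+1/z)$, together with $\beta^2a=\epsilon(a+2)/a\le2\epsilon$. These give, with no nonrelativistic expansion,
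\begin{equation}
\frac{\beta\,ax\,K_1(ax)}{K_2^2(x)}\le\beta\sqrt{\frac{2a}\pi}\,x^{3/2}e^{-\epsilon x}
\le k(\epsilon,x)\equiv2\sqrt{\frac\epsilon\pi}\,x^{3/2}e^{-\epsilon x}. \label{k}
\end{equation}
As in the narrow resonance calculation of \cite{GG}, $\int_{x_0}^\infty k\,dx/x^2=2\,{\rm erfc}\sqrt{x_0\epsilon}$. Also $\eta(s)\le e^{\epsilon}e^{-x_0\epsilon}\le1$. Separating the Higgs peak from the rest of $\rho$, we obtain
\begin{equation}
J\le\frac{\pi\lambda_D^2v_0^2}{m^4}\,w
=\frac{4\pi\lambda_D^2v_0^2}{m^2}\int ds\,\frac{\rho(s)}{s}\,\eta(s)
\le\frac{4\pi\lambda_D^2v_0^2Z_h}{m^2m_h^2}\,(\eta+t). \label{chain}
\end{equation}
With $J\ge J_0$ the first inequality is eq.~(\ref{lam}). The last expression bounds $\lambda_D^2$ from below, as in eq.~(\ref{lammodel}), and inserting that bound in $\sigma_{SI}$ gives the first part of eq.~(\ref{floor}). The second part follows from the identities
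\begin{align*}
(1+t)^2-4(1-\eta)(\eta+t)&=(t+2\eta-1)^2,\\
\eta(1+t)^2-(\eta+t)&=(2\eta-1)\,t+\eta t^2 .
\end{align*}

For $\eta=0$ the Higgs peak does not contribute to $w$. Then $w\le1-Z_h$, and $\eta(s)\le1$ gives $\chi\ge(Z_hy+w)/4m^2$. Together with eq.~(\ref{lam}) this yields $\sigma_{SI}\ge\sigma_0(Z_hy+w)^2/(yw)$. The right side decreases up to $w=Z_hy$ and increases afterwards, which proves eq.~(\ref{opt}).

To see that eq.~(\ref{opt}) is the infimum, take $g_*=\bar g$. Put the weight $w_*$ at mass $(2+\epsilon)m$ and the remaining weight $1-Z_h-w_*$ at a very large mass, and let $\epsilon\to0$ at fixed $\lambda_D$. At fixed $\epsilon x$ the ratio of the two ends of eq.~(\ref{k}) tends to one. Dominated convergence then gives $J\to\pi\lambda_D^2v_0^2w_*/m^4$. The creation term dropped from eq.~(\ref{Y}) is
\[
A\int_{x_0}^\infty\frac{dx}{x^2}\,\langle\sigma v_r\rangle\,\frac{Y_{eq}^2}{Y^2}.
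\]
It is $O(\sqrt\epsilon)$, because $k\le2\sqrt{\epsilon/\pi}\,x^{3/2}$, $Y_{eq}$ falls exponentially, and eq.~(\ref{Y}) bounds $Y$ from below uniformly in $\epsilon$. Every inequality used therefore becomes an equality in the limit.

For eq.~(\ref{maxw}), note that eqs.~(\ref{avg}) and (\ref{k}) hold with $x$ replaced by $x_D=m/T_D$. The role of $\eta(s)$ passes to
\[
\tilde\eta(s)=\frac12\left(1+\frac\epsilon2\right)^2\int_{x_0}^\infty\frac{dx}{x^2}\,k(\epsilon,x_D).
\]
The function $k$ rises up to $x_D=3/(2\epsilon)$ and then falls. If $\epsilon\ge3/(2x_0)=0.1$, then $k(\epsilon,x_D)\le k(\epsilon,x_0)$, so
\[
\tilde\eta\le(1+\epsilon/2)^2\sqrt{x_0\epsilon/\pi}\;e^{-x_0\epsilon}<1 .
\]
On the Higgs peak this is below $0.03$ for $m\le55$ GeV, while for $m\ge63$ GeV the peak is below threshold. If $\epsilon<0.1$, we bound $k$ by $k(\epsilon,x^2/x_d)$ for $x<x_1=\sqrt{3x_d/2\epsilon}$, and by its maximum for $x>x_1$. The upper limit on $x_D$ is thus needed only up to $x_1$. The two integrals give
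\[
\tilde\eta\le\frac{1.05^2}{2}\;\frac{(1-e^{-3/2})+3e^{-3/2}}{\sqrt{\pi x_d\epsilon}}<\frac1{2\sqrt{x_d\epsilon}} .
\]
Hence the last bound in eq.~(\ref{chain}) holds with $\eta=0.03$ and an extra factor $\max(1,\,1/(2\sqrt{x_d\epsilon_0}))$. Since $F(0.03)=3.88$, eq.~(\ref{maxw}) follows.

We turn to general distributions. The sum over final states in ${\rm Im}\,D$ includes the SM fermions and gauge bosons, to which only $h$ couples. With $\Gamma(\sqrt s)$ the SM Higgs width into these states,
\[
{\rm Im}\,D\ge\sqrt s\,\Gamma(\sqrt s)\,|D|^2\ge\sqrt s\,\Gamma(\sqrt s)\,({\rm Im}\,D)^2 .
\]
The product $\sqrt s\,\Gamma$ increases with $s$, so $\pi\rho={\rm Im}\,D\le1/(2m\Gamma_0)$ above threshold. Every pair therefore has
\begin{equation}
\sigma v_r\le\frac{\lambda_D^2v_0^2}{m^3\Gamma_0}. \label{ceil}
\end{equation}
For an isotropic gas, the invariant $s=2m^2+2E_1E_2-2p_1p_2\cos\theta$ at fixed $p_1,p_2$ is uniform on an interval of length $4p_1p_2$. On that interval $s\le4E_1E_2$, because $m^2+p_1p_2\le E_1E_2$. The angular average of $\rho$ is then at most $E_1E_2\chi/(p_1p_2)$, and
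\begin{equation}
\langle\sigma v_r\rangle\le2\pi\lambda_D^2v_0^2\,\chi\,\langle1/p\rangle^2\le\frac{2\pi\lambda_D^2v_0^2\chi}{q^2m^2}\,x^2 . \label{rank}
\end{equation}
We combine eqs.~(\ref{ceil}) and (\ref{rank}) using $\int_0^\infty\min(c_1x^2,c_2)\,dx/x^2=2\sqrt{c_1c_2}$. The result is
\begin{equation}
J\le\frac{2\lambda_D^2v_0^2}{q}\sqrt{\frac{2\pi\chi}{m^5\Gamma_0}} , \label{Jiso}
\end{equation}
which gives eq.~(\ref{iso}) when we use $J\ge J_0$ and $\chi\ge Z_h/m_h^2$.

To test eq.~(\ref{Jiso}), take a nonrelativistic Maxwellian with $x_D=\pi x^2/(2q^2)$. It saturates the condition on $\langle1/p\rangle$, and $\int k\,dx/x^2\to1/(q\sqrt{2\epsilon})$ for small $\epsilon$. Take one resonance of weight $Z$ at $\epsilon=\epsilon_R\ll1$, with half width $\Delta=Z\Gamma_0/2m$ in $\epsilon$, so that $\chi=Z/4m^2$. By the Poisson formula, the Lorentzian average of $\theta(\epsilon)\,\epsilon^{-1/2}$ is ${\rm Re}\,(\epsilon_R+i\Delta)^{-1/2}$. At $\epsilon_R=\Delta/\sqrt3$ this equals $(3/4)^{3/4}\Delta^{-1/2}$. The ratio of $J$ to the right side of eq.~(\ref{Jiso}) is then $\sqrt{\pi/8}\,(3/4)^{3/4}=0.505$.

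Next we restore the contact vertex, which produces scalar pairs $h_ih_j$. Two body phase space is at most $1/8\pi$ and $\sum_{ij}Z_iZ_j=1$, so this vertex alone gives
\[
\sigma v_r\le\frac{(2\lambda_D)^2}{4E_1E_2}\cdot\frac12\cdot\frac1{8\pi}\le\frac{\lambda_D^2}{16\pi m^2}.
\]
For a given distribution, $\sqrt J$ is an $L^2$ norm of the amplitude. By the triangle inequality, each bound $J\le\lambda_D^2B$ obtained above becomes
\begin{equation}
J\le\lambda_D^2\left(\sqrt B+\frac1{m\sqrt{16\pi x_0}}\right)^2 ,
\end{equation}
with interference included. Eq.~(\ref{ceil}) gives $B=v_0^2/(x_0m^3\Gamma_0)$, which proves eq.~(\ref{any}). In the last bound of eq.~(\ref{floor}) it suffices to replace $F$ by $(F^{-1/2}+\delta)^{-2}$, where $\delta=m_h/(8\pi v_0\sqrt{x_0Z_h})<0.006$ for $Z_h\ge0.9$. This lowers the bound by less than $3\%$.

Finally we treat the unparticle model, with $1<d_u<2$. In the basis of $h$, the shadow scalar and the unparticle field, the mass matrix of \cite{Iltan} can be written as
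\begin{equation}
M^2=m_I^2\begin{pmatrix}1&0&-b\sin\vartheta\\0&1&-b\cos\vartheta\\-b\sin\vartheta&-b\cos\vartheta&c\end{pmatrix},
\qquad\tan^2\vartheta=s_0,\qquad b^2=\frac{c\,d_u}{4-d_u}.
\end{equation}
With the relation among the quartic couplings imposed there,
\[
c=\Big(2-\frac{d_u}2\Big)\sqrt{\frac{d_u}2}\;\frac{1+s_0}{c_0\,s_0},\qquad
c_0=2\Big(\frac{d_u}2\Big)^{\frac{d_u}{2(2-d_u)}} .
\]
The vector $(\cos\vartheta,-\sin\vartheta,0)$ has eigenvalue $m_I^2=m_h^2$, so $Z_h=\cos^2\vartheta=1/(1+s_0)$. On the orthogonal plane, spanned by $(\sin\vartheta,\cos\vartheta,0)$ and $(0,0,1)$, the matrix $M^2/m_h^2$ has diagonal entries $1$ and $c$ and off-diagonal entry $-b$. Inverting it gives $t=\tan^2\vartheta\;c/(c-b^2)$, which is eq.~(\ref{model}).

Let $\mu_-<1<\mu_+$ be the eigenvalues of this block, belonging to $h_{II}$ and $h_{III}$. The doublet fractions of the two states are in the ratio $(\mu_+-1):(1-\mu_-)$. For $1<d_u<2$ we have $c_0\le\sqrt2$ and $(2-d_u/2)\sqrt{d_u/2}\ge1$, so $\mu_+\ge c>7.7$ when $s_0\le0.1$. The contribution of $h_{III}$ to $t$, relative to that of $h_{II}$, is therefore
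\[
\frac{\mu_-(1-\mu_-)}{\mu_+(\mu_+-1)}\le\frac1{4c(c-1)}<0.005 .
\]

\end{document}
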